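\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\taumix}{\tau_{\rm mix}}

\title{Self-tuning Cluster Dynamics Find the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invaded cluster algorithm and the probability-changing cluster algorithm simulate the Potts model at its phase transition without being told where the transition is. Both are variants of the Swendsen-Wang dynamics in which the edge probability is set by feedback from a percolation test. Their validity has rested on heuristics and simulations since they were introduced in 1995 and 2001.

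We prove that this feedback works on $d$-dimensional tori, for every $d\ge2$ and every number of colors $q\ge2$, when the test counts the vertices in large clusters and the edge probability moves in small steps. From any initial state, the edge probability comes within $\eps$ of the critical point in a number of steps that does not depend on the volume. This includes first-order transitions. The proof is an entropy production argument which applies to an arbitrary feedback rule, and it shows that the invaded cluster ensemble is locally a random-cluster measure whenever its temperature fluctuations vanish, a question left open by Machta et al.

In addition, we analyze the original invaded cluster dynamics on the complete graph. When the test asks for a cluster of size $m$, we show that the mixing time is $O(\log n/\log(n/m))$, so there is no critical slowdown. Here the dynamics finds the critical point for $q=2$ and misses it for every $q\ge3$.
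\end{abstract}

\section{Introduction}

The \emph{$q$-state ferromagnetic Potts model} on a graph $G=(V,E)$ with $n$ vertices gives each coloring $\sigma\in\{1,\dots,q\}^V$ a probability proportional to $e^{\beta|E(\sigma)|}$, where $E(\sigma)$ is the set of monochromatic edges. The case $q=2$ is the Ising model. The associated \emph{random-cluster model} gives each $A\subseteq E$ a probability proportional to
\[
p^{|A|}(1-p)^{|E|-|A|}q^{c(A)},
\]
where $p=1-e^{-\beta}$ and $c(A)$ is the number of connected components, or \emph{clusters}, of $(V,A)$. On $\Z^d$ with $d\ge2$ there are a free and a wired infinite-volume measure, $\phi^0_p$ and $\phi^1_p$. Both acquire an infinite cluster at the same \emph{critical point} $p_c=p_c(d,q)$; see~\cite{Grimmett}.

A simulation of the critical model normally takes $p_c$ as an input, although for $d\ge3$ no formula for it is known. In this paper we study algorithms that are meant to find $p_c$ by themselves. Given a coloring $\sigma_{t-1}$, step $t$ of a \emph{self-tuning cluster dynamics} is the following:
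\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item give the edges $e\in E(\sigma_{t-1})$ independent uniform labels $U_e\in[0,1]$, and let $A(p)=\{e:U_e\le p\}$;
\item choose a \emph{level} $P_t\in[0,1]$, by a rule that may look at the labels and at the past, and set $A_t=A(P_t)$;
\item give each cluster of $A_t$ an independent uniform color, to obtain $\sigma_t$.
\end{enumerate}
A constant level gives the Swendsen-Wang dynamics~\cite{SW}. The self-tuning rules are built from a \emph{test}, that is, an increasing property of edge sets which signals percolation. In the \emph{invaded cluster (IC) dynamics} of Machta, Choi, Lucke, Schweizer and Chayes~\cite{M95,M96}, $P_t$ is the least $p$ for which $A(p)$ passes the test, or $1$ if there is none. In the \emph{probability-changing cluster (PCC) dynamics} of Tomita and Okabe~\cite{TO}, the level is lowered by a fixed amount $\gamma$ after each step that passes and raised by $\gamma$ after each step that fails. Balog and Uzelac~\cite{BU} proposed an intermediate rule, in which the IC level is confined to a narrow moving window.

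The usual justification is negative feedback: a coloring that is too ordered percolates early, and is therefore heated. This is not a proof, since the colorings produced by the dynamics need not be in equilibrium at any temperature. Machta et al.~\cite{M96} conjectured that the stationary distribution of the IC dynamics agrees with the usual ensembles on local observables. They identified it for one test, which prescribes the number of edges and does not seek out the critical point. For the other tests they noted that they could not control the effect of fluctuations of the level, even assuming that these tend to zero. Later work has been numerical (see, e.g.,~\cite{MMC,BU}), and the rigorous results on self-organized criticality in~\cite{CF} concern static percolation models with the feedback built into the measure.

Our main result concerns the torus $(\Z/L\Z)^d$, so that $n=L^d$. Let $M_k(A)$ be the number of vertices that lie in clusters of $A$ with at least $k$ vertices. We use the test
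\begin{equation}\label{eq:test}
M_k(A)\ge n/k ,
\end{equation}
which is a many-cluster form of the \emph{mass rule} of~\cite{M96}. We keep the level in $[a,1-a]$, where $a=1/(4dq)$; this interval contains $p_c$ in its interior, because $1/(2d-1)\le p_c\le q/(q+1)$. In the PCC dynamics, a move that would leave $[a,1-a]$ stops at the endpoint. In the \emph{damped IC dynamics}, $P_t$ is the least $p\in[P_{t-1}-\gamma,P_{t-1}+\gamma]\cap[a,1-a]$ for which $A(p)$ passes the test, or the right endpoint of this window if there is none.

\begin{theorem}\label{thm:main}
Let $d,q\ge2$ and $\eps>0$. For every sufficiently large $k$ there is $\delta>0$ such that, if $\gamma\le\delta$ and $L\ge1/\delta$, then the PCC dynamics and the damped IC dynamics with the test~\eqref{eq:test} satisfy
\[
\Pr\big[|P_t-p_c|>\eps\big]\le\eps\qquad\text{for all }t\ge\lceil2/\gamma\rceil,
\]
from every initial coloring and every initial level in $[a,1-a]$.
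\end{theorem}

The number of steps is independent of $L$, and it is optimal up to a constant factor since the level moves by at most $\gamma$ per step. No mixing assumption is made. In particular, the theorem holds for large $q$, where the transition is of first order and the Swendsen-Wang dynamics at $p_c$ needs $\exp(\Omega(L^{d-1}))$ steps to mix~\cite{BCT}. To our knowledge, this is the first proof that a self-tuning cluster dynamics locates the critical point of a lattice model.

We derive Theorem~\ref{thm:main} from a statement about arbitrary rules. Consider a sequence of self-tuning dynamics on tori, with arbitrary initial states, together with times $T$, such that $L\to\infty$ and $T\to\infty$. Let $\tau\in\{1,\dots,T\}$ and $v\in V$ be uniform and independent of the dynamics. We call the sequence \emph{slowly varying} if
\[
\E|P_{\tau+1}-P_\tau|\to0\qquad\text{and}\qquad\Pr\big[P_\tau\notin[a,1-a]\big]\to0 .
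\]
A \emph{local limit} is a subsequential limit in distribution $(P,A)$ of $(P_\tau,A_\tau-v)$, where the edge set is viewed in $\Z^d$ with the product topology. We write $\preceq$ for stochastic domination.

\begin{theorem}\label{thm:local}
Every local limit $(P,A)$ of a slowly varying sequence satisfies, almost surely,
\begin{equation}\label{eq:sandwich}
\phi^0_P\preceq\mathrm{Law}(A\mid P)\preceq\phi^1_P .
\end{equation}
The same holds for local limits taken conditionally on $B_\tau$, whenever each event $B_t$ is determined before the recoloring in step $t$ and $\liminf\Pr[B_\tau]>0$.
\end{theorem}

This answers the question about vanishing fluctuations. Indeed, take the original IC dynamics in stationarity, with any test, and suppose that its level tends in probability to some $p\in(a,1-a)$. Then it is slowly varying, so it converges locally to the random-cluster measure whenever $\phi^0_p=\phi^1_p$. For the test~\eqref{eq:test} we can also identify the level.

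\begin{corollary}\label{cor:ic}
Let $\eps>0$ and let $k$ be sufficiently large. If the undamped IC dynamics with the test~\eqref{eq:test} is slowly varying, then $\Pr[|P_\tau-p_c|>\eps]\to0$.
\end{corollary}

Two questions remain open on the torus. We do not prove that the undamped IC dynamics is slowly varying. Also, Theorem~\ref{thm:main} does not cover the spanning tests used in most simulations, because a local limit does not detect a spanning cluster.

Our last result concerns the \emph{mean-field} case, where $G$ is the complete graph, and here we treat the undamped dynamics with the original mass rule: some cluster has at least $m$ vertices. The mean-field critical point is $\zeta_c(q)/n$, where $\zeta_c(2)=2$ and $\zeta_c(q)=2\frac{q-1}{q-2}\log(q-1)<q$ for $q\ge3$~\cite{BGJ}. At this point the Swendsen-Wang dynamics has mixing time $\Theta(n^{1/4})$ for $q=2$~\cite{LNNP} and $e^{\Omega(n)}$ for $q\ge3$~\cite{GLP}. For the mean-field Ising model, Machta et al.~\cite{M96} report, citing~\cite{CM}, that the IC dynamics equilibrates in two steps at non-critical temperatures. We are not aware of an earlier bound on its mixing time $\taumix$, the number of steps needed to come within total variation distance $1/4$ of stationarity from the worst initial coloring.

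\begin{theorem}\label{thm:mf}
Fix $q\ge2$, and consider the IC dynamics on the complete $n$-vertex graph with the mass rule.
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item There are $\delta,C>0$ such that $\taumix\le C\log n/\log(n/m)$ whenever $2\le m\le\delta n$.
\item If $\log n\ll m\ll n$, then $nP_t\to q$ in probability, uniformly in $t\ge2$ and in the initial coloring.
\end{enumerate}
\end{theorem}

Thus $\taumix=O(1)$ when $m\le n^{1-c}$ for a fixed $c>0$. For $q\ge3$ the dynamics settles at $q/n$, where the disordered phase becomes unstable, and not at the critical point. Theorem~\ref{thm:main} shows that this failure has no counterpart for its two dynamics on the torus.

We end this section with the origins of our techniques. The lattice results adapt Holley's free energy method for local spin dynamics~\cite{Holley} to a non-local dynamics whose temperature depends on its own randomness. For the Swendsen-Wang dynamics at a fixed temperature, entropy decay was proved under strong spatial mixing in~\cite{BCPSV}; we need no such hypothesis because we only bound the entropy produced per vertex. In the mean-field case we match color counts by means of a local limit theorem, as in~\cite{LNNP}. The idea of deriving such a theorem from the presence of clusters on many scales is due to Blanca, Sinclair and Zhang~\cite{BSZ}.

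\section{Proof sketch and techniques}\label{sec:sketch}

In this section we state the main lemmas and deduce our results from them. Constants may depend on $d$ and $q$. We write $H$ for Shannon entropy and $D(\cdot\|\cdot)$ for relative entropy.

\subsection{Local equilibrium}

Let $\nu_{p,\sigma}$ be the law of the subset of $E(\sigma)$ that contains each edge independently with probability $p$. At a constant level $p$, the law of $A_t$ given the \emph{old} coloring is $\nu_{p,\sigma_{t-1}}$. In equilibrium, its law given the \emph{new} coloring is $\nu_{p,\sigma_t}$. We measure the distance from equilibrium by the failure of the second property.

The level is continuous, so we first round it. Let $p_t$ be the point of $[a,1-a]$ nearest to $\lceil nP_t\rceil/n$. Given events $B_t$ as in Theorem~\ref{thm:local}, define
\[
Z_t=\big(p_t,\ \one[P_t\in[a,1-a]],\ \one[B_t]\big),\qquad
I_t=\E\,D\big(\mathrm{Law}(A_t\mid\sigma_t,Z_t)\,\big\|\,\nu_{p_t,\sigma_t}\big).
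\]

\begin{lemma}\label{lem:entropy}
For a slowly varying sequence, $\frac1{nT}\sum_{t=1}^TI_t\to0$.
\end{lemma}

The reason is that feedback carries only $O(\log n)$ bits per step, so a linear amount of entropy can be produced only by changing the temperature. Lemma~\ref{lem:entropy} determines the single-edge conditional probabilities of a local limit closely enough to give Theorem~\ref{thm:local}. Both proofs are in Section~\ref{sec:local}.

\subsection{Reaching the critical point}

Fix $\eps>0$, small enough that $[p_c-\eps,p_c+\eps]\subset(a,1-a)$, and put $p^\pm=p_c\pm\eps/2$. Let $\mathcal C$ be the cluster of the origin. We have $\phi^0_{p^+}(|\mathcal C|=\infty)>0$, and under $\phi^1_{p^-}$ the radius of $\mathcal C$ has an exponential tail~\cite{DRT}. Hence, for all large $k$,
\begin{equation}\label{eq:k}
\phi^0_{p^+}(|\mathcal C|\ge k)>2/k\qquad\text{and}\qquad\phi^1_{p^-}(|\mathcal C|\ge k)<1/k .
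\end{equation}
Fix such a $k$. Call step $t$ \emph{misleading} if one of the following events occurs:
\[
B_t^+=\{P_t\ge p^+,\ M_k(A_t)\le2n/k\},\qquad B_t^-=\{P_t\le p^-,\ M_k(A_t)\ge n/k\}.
\]

\begin{lemma}\label{lem:mislead}
For a slowly varying sequence, the probability that step $\tau$ is misleading tends to $0$.
\end{lemma}

\begin{proof}
Suppose that $\Pr[B^+_\tau]$ is bounded away from $0$ along a subsequence, and take a local limit conditionally on $B^+_\tau$. The event $\{|\mathcal C|\ge k\}$ depends on finitely many edges, and $v$ is uniform. So in the limit $P\ge p^+$ and $\Pr[|\mathcal C|\ge k]\le2/k$. Since $\phi^0_p$ is increasing in $p$, this contradicts~\eqref{eq:sandwich} and~\eqref{eq:k}. The same argument with $\phi^1_p$ applies to $B^-_\tau$.
\end{proof}

Adding one edge increases $M_k$ by less than $2k$. Consequently, when $n\ge2k^2$, almost surely
\begin{equation}\label{eq:overshoot}
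A(p)\text{ fails the test for all }p<P_t\quad\Longrightarrow\quad M_k(A_t)\le2n/k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\lceil2/\gamma\rceil$. By the Markov property it suffices to treat $t=T$. We show that $\Pr[|P_T-p_c|>\eps]\to0$ along any sequence of initial states with $\gamma\to0$ and $L\to\infty$. Such a sequence is slowly varying. By Lemma~\ref{lem:mislead}, the number $b$ of misleading steps up to time $T$ satisfies $\E[b]=o(T)$.

Suppose that $P_{t-1},P_t\ge p^+$ and that neither of the steps $t-1$, $t$ is misleading. We claim that $P_t=P_{t-1}-\gamma$. For the PCC dynamics this holds because $A_{t-1}$ passes the test. For the damped IC dynamics, $M_k(A_t)>2n/k$ and~\eqref{eq:overshoot} force $P_t$ to be the left endpoint of its window, which is $P_{t-1}-\gamma$ since $P_t>a$.

Now assume $P_T>p_c+\eps$, and let $r\ge1$ be the least time such that $P_t\ge p^+$ for all $t\in[r,T]$. All but at most $2b$ of the increments between times $r$ and $T$ equal $-\gamma$, and the others are at most $\gamma$. Therefore
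\[
P_T-P_r\le-\gamma(T-r)+4\gamma b .
\]
If $r>1$, then $P_r<p^++\gamma$, which gives $4\gamma b\ge\eps/2-\gamma$. If $r=1$, then $P_T-P_r\ge-1$ gives $4\gamma b\ge1-\gamma$. For $\gamma\le\eps/4$, in both cases $b\ge\eps/(16\gamma)\ge\eps T/48$.

Similarly, if $P_{t-1},P_t\le p^-$ and neither step is misleading, then both steps fail the test and $P_t=P_{t-1}+\gamma$. So $P_T<p_c-\eps$ also implies $b\ge\eps T/48$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ic}]
If $P_t\ge p^+$, then $B_t^+$ occurs by~\eqref{eq:overshoot}. If $P_t\le p^-$, then $A_t$ passes the test and $B_t^-$ occurs. Now apply Lemma~\ref{lem:mislead}.
\end{proof}

\subsection{Coupling on the complete graph}

On the complete graph, let $N_j$ be the number of vertices of color $j$. The vector $(N_1,\dots,N_q)$ of \emph{color counts} is itself a Markov chain. A monochromatic coloring can be reached from anywhere in one step, so the stationary distribution is unique. Our coupling has two phases. The first matches the color counts.

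\begin{lemma}\label{lem:counts}
There are $\delta,c>0$ such that, for $2\le m\le\delta n$, two copies of the IC dynamics started from any two colorings can be coupled to have the same color counts after two steps with probability at least $c$.
\end{lemma}

The second phase removes the remaining differences. Say that two colorings are \emph{adjacent} if they are equal or differ by exchanging the colors of two vertices.

\begin{lemma}\label{lem:swap}
Let $2\le m\le n/(3q)$. Two copies started from adjacent colorings can be coupled so that after two steps they are adjacent, and are equal with probability at least $1-C\sqrt{m/n}$.
\end{lemma}

These lemmas are proved in Section~\ref{sec:mf}. Note that every cluster of $A_t$ has fewer than $2m$ vertices, because the last edge added joins two clusters of size less than $m$.

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Repeating Lemma~\ref{lem:counts} a constant number of times, we make the color counts equal with probability at least $7/8$. Two colorings with the same counts are joined by a path of fewer than $n$ adjacent pairs. By Lemma~\ref{lem:swap} and the triangle inequality, $2t$ steps later their laws are at total variation distance at most $n(C\sqrt{m/n})^t$. For small $\delta$ this is at most $n(m/n)^{t/4}$, which is at most $1/8$ once $t\ge4\log(8n)/\log(n/m)$. This proves (i).

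For (ii), given the clusters, each color count after a step has mean $n/q$ and variance at most $2mn=o(n^2)$. So with high probability all counts are $(1+o(1))n/q$ before any step $t\ge2$. Fix $x\in(0,1)$. With high probability, the clusters of $A((1-x)q/n)$ have size $O(\log n)$, while $A((1+x)q/n)$ has a cluster of size $\Omega(n)$. Hence $|nP_t/q-1|\le x$ with high probability.
\end{proof}

\section{Random graph estimates}

We collect here the facts about $G(N,p)$ that are used in Section~\ref{sec:mf}. Let $L_1$ be the size of the largest component and $\mathcal R$ the sum of the squares of the component sizes. We write $X=\OP(y)$ if $X/y$ is bounded in probability.

\begin{fact}\label{fact:rg}
Let $p=(1+x)/N$ and $N\to\infty$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item If $x<0$, then $\E[\mathcal R]\le N/|x|$.
\item If $x\in(-1,0)$ is fixed, then $L_1/\log N\to1/(x-\log(1+x))$ in probability.
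\item If $x\to0$ and $|x|^3N\to\infty$, then $L_1$ is asymptotic in probability to $2x^{-2}\log(|x|^3N)$ when $x<0$, and to $2xN$ when $x>0$.
\item If $x\to0$ and $x^3N\ge1$, then $\mathcal R=\OP(x^2N^2)$.
\end{enumerate}
\end{fact}

Part (i) follows by comparison with a branching process. For (ii) and (iii) see~\cite{Luczak} and \cite[Chapter~5]{JLR}; for (iv) see~\cite[Section~5]{LNNP}. The next lemma is a version of a tree count used in~\cite{BSZ}, and is proved in Appendix~\ref{app:trees}. By a \emph{scale} we mean a number in $\{1,2,4,\dots\}$.

\begin{lemma}\label{lem:trees}
There are constants $c,C>0$ for which the following holds when $N$ is large. Let $h$ be a scale, and suppose that either $h=1$ and $Np\le2$, or $h\le N^{2/3}$ and $|Np-1|\le h^{-1/2}/2$. Then, with probability at least $1-Ch^{3/2}/N$, for every scale $B\le h$ the graph $G(N,p)$ has at least $cNB^{-3/2}$ components with sizes in $[B,2B)$.
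\end{lemma}

\section{Local equilibrium: proofs}\label{sec:local}

\subsection{Entropy production: proof of Lemma~\ref{lem:entropy}}

Write $S_t=|E(\sigma_t)|\le dn$ and $\beta_t=-\log(1-p_t)$. The variable $Z_t$ takes at most $4n+8$ values, so $H(Z_t)\le\ell:=\log(4n+8)$. We compare $I_t$ with its analog for the old coloring,
\[
K_t=\E\,D\big(\mathrm{Law}(A_t\mid\sigma_{t-1},Z_t)\,\big\|\,\nu_{p_t,\sigma_{t-1}}\big).
\]

We first bound $K_t$. Fix $\sigma$, a set $A\subseteq E(\sigma)$, and a value $z$ of $Z_t$ with first coordinate $p$. If $z$ records that $P_t\in[a,1-a]$, then $p-1/n<P_t\le p$. In that case $A_t=A$ requires all labels in $A$ to be at most $p$, and all labels in $E(\sigma)\setminus A$ to exceed $p-1/n$. Whatever the rule, it follows that
\[
\Pr[A_t=A,\ Z_t=z\mid\sigma_{t-1}=\sigma]\le p^{|A|}\Big(1-p+\frac1n\Big)^{|E(\sigma)|-|A|}\le e^{d/a}\,\nu_{p,\sigma}(A).
\]
For the other values of $z$, we bound the left side by $1\le a^{-dn}\nu_{p,\sigma}(A)$. Dividing by $\Pr[Z_t=z\mid\sigma_{t-1}=\sigma]$, taking logarithms and averaging, we get
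\begin{equation}\label{eq:K}
K_t\le\ell+d/a+dn\log(1/a)\Pr\big[P_t\notin[a,1-a]\big].
\end{equation}

Next, $A_t$ is contained in both $E(\sigma_{t-1})$ and $E(\sigma_t)$, and for $A\subseteq E(\sigma)$ we have
\[
-\log\nu_{p_t,\sigma}(A)=\beta_t|E(\sigma)|-|A|\log\frac{p_t}{1-p_t}.
\]
Therefore
\[
I_t-K_t=H(A_t\mid\sigma_{t-1},Z_t)-H(A_t\mid\sigma_t,Z_t)+\E[\beta_t(S_t-S_{t-1})].
\]
By the chain rule, the difference of the two entropies equals
\[
\big[H(\sigma_{t-1}\mid A_t,Z_t)-H(\sigma_t\mid A_t,Z_t)\big]+\big[H(\sigma_t\mid Z_t)-H(\sigma_{t-1}\mid Z_t)\big].
\]
Given $(A_t,Z_t)$, both colorings are constant on the clusters of $A_t$, and $\sigma_t$ is uniform among such colorings. So the first bracket is at most $0$. The second is at most $H(\sigma_t)-H(\sigma_{t-1})+\ell$. Summing over $t$ gives
\begin{equation}\label{eq:sum}
\sum_{t=1}^TI_t\le\sum_{t=1}^TK_t+T\ell+n\log q+\E\sum_{t=1}^T\beta_t(S_t-S_{t-1}).
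\end{equation}
Finally, we sum the last term by parts:
\begin{align*}
\sum_{t=1}^T\beta_t(S_t-S_{t-1})&=\beta_TS_T-\beta_1S_0+\sum_{t=1}^{T-1}(\beta_t-\beta_{t+1})S_t\\
&\le dn\log\frac1a+\frac{dn}a\sum_{t=1}^{T-1}\Big(|P_{t+1}-P_t|+\frac1n\Big).
\end{align*}
Together with~\eqref{eq:K} and~\eqref{eq:sum}, this yields
\[
\frac1{nT}\sum_{t=1}^TI_t=O\Big(\frac{\log n}n+\frac1T+\E|P_{\tau+1}-P_\tau|+\Pr\big[P_\tau\notin[a,1-a]\big]\Big),
\]
which tends to $0$. \qed

\subsection{Identifying the local limits: proof of Theorem~\ref{thm:local}}

It is enough to prove the conditional statement, since $B_t$ may be the sure event. Let $\Lambda$ be the edge set of a box in $\Z^d$. The measure $\nu_{p,\sigma}$ is a product measure, and each edge of the torus lies in at most $|\Lambda|$ translates of $\Lambda$. By Shearer's inequality for relative entropy, the relative entropies of the marginals on these $n$ translates sum to at most $|\Lambda|$ times the total. Lemma~\ref{lem:entropy} and Pinsker's inequality then imply that the conditional law of $A_\tau\cap(v+\Lambda)$, given $(\tau,v,\sigma_\tau,Z_\tau)$, is at expected total variation distance $o(1)$ from the corresponding marginal of $\nu_{p_\tau,\sigma_\tau}$. From now on we translate everything by $-v$.

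Fix $e\in\Lambda$, a set $\xi\subseteq\Lambda\setminus\{e\}$ and a continuous function $g:[0,1]\to[0,\infty)$. Let
\[
W=g(p_\tau)\,\one[B_\tau]\,\one\big[A_\tau\cap(\Lambda\setminus\{e\})=\xi\big].
\]
Under $\nu_{p,\sigma}$, the edge $e$ is present with probability $p\,\one[e\in E(\sigma)]$, independently of the other edges. Hence
\[
\E\Big[W\big(\one[e\in A_\tau]-p_\tau\one[e\in E(\sigma_\tau)]\big)\Big]\to0 .
\]
We now average over the recoloring in step $\tau$, which does not affect $W$. The edge $e$ becomes monochromatic with probability $\kappa$, where $\kappa=1$ if its endpoints are in the same cluster of $A_\tau$ and $\kappa=1/q$ otherwise. Thus
\begin{equation}\label{eq:balance}
\E\Big[W\big((1-p_\tau)\one[e\in A_\tau]-p_\tau\kappa\,\one[e\notin A_\tau]\big)\Big]\to0 .
\end{equation}

The factor $\kappa$ is not local, but it lies between two local quantities. Let $\kappa^0(\xi)$ be $1$ if $\xi$ connects the endpoints of $e$, and $1/q$ otherwise. Define $\kappa^1(\xi)$ in the same way after identifying all boundary vertices of the box. If $W\ne0$ and $e\notin A_\tau$, then $\kappa^0(\xi)\le\kappa\le\kappa^1(\xi)$.

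Let $(P,A)$ be a local limit conditionally on $B_\tau$, and let $\pi_P$ be the law of $A\cap\Lambda$ given $P$. We divide~\eqref{eq:balance} by $\Pr[B_\tau]$ and pass to the limit, using that $p_\tau-P_\tau\to0$ in probability. Since $g$ is arbitrary, almost surely
\begin{equation}\label{eq:odds}
P\,\kappa^0(\xi)\,\pi_P(\xi)\le(1-P)\,\pi_P(\xi\cup\{e\})\le P\,\kappa^1(\xi)\,\pi_P(\xi)
\end{equation}
for all $e$ and $\xi$. In particular $\pi_P$ has full support, because $P\in[a,1-a]$.

The free random-cluster measure on $\Lambda$ satisfies the first inequality in~\eqref{eq:odds} with equality, and the wired measure satisfies the second with equality. Both $\kappa^0$ and $\kappa^1$ are increasing in $\xi$. Holley's criterion~\cite[Section~2.1]{Grimmett} states that strictly positive measures satisfy $\mu\preceq\mu'$ provided that, for each $e$ and all $\xi\subseteq\xi'$, the conditional probability of $e$ given $\xi$ under $\mu$ is at most that given $\xi'$ under $\mu'$. Therefore $\pi_P$ lies between the free and wired measures on $\Lambda$ with parameter $P$. Letting the box increase to $\Z^d$ gives~\eqref{eq:sandwich}. \qed

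\begin{remark}
The geometry of the torus is used only in the last sentence, where the wired boundary is sent to infinity and the critical points of the two limits agree. The passage to local limits is also the reason why we obtain no explicit value of $\delta$ in Theorem~\ref{thm:main}.
\end{remark}

\section{Coupling on the complete graph: proofs}\label{sec:mf}

Given the coloring, the graph that $A(p)$ induces on color class $j$ is a copy $G_j(p)$ of $G(N_j,p)$, and these $q$ processes are independent. We write $P$ for the level of the step under consideration and $N=\max_jN_j\ge n/q$.

We use the following local limit estimate, whose proof is in Appendix~\ref{app:llt}. For a scale $h$ and a real $J\ge1$, an \emph{$(h,J)$-family} is a collection of disjoint sets consisting of exactly $\lceil J(h/B)^{3/2}\rceil$ sets with sizes in $[B,2B)$ for each scale $B\le h$. Its \emph{width} is $w=h\sqrt J$.

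\begin{lemma}\label{lem:llt}
There is $J_0=J_0(q)$ such that, for every integer $M\ge1$, there are $c_M,w_M>0$ with the following property. Take $M$ disjoint $(h,J)$-families with $J\ge J_0$ and $w\ge w_M$, color all their sets independently and uniformly, and let $Y\in\Z^q$ count the elements of each color. Then $\Pr[Y=y]\ge c_Mw^{-(q-1)}$ for every $y\in\Z^q$ that has the same coordinate sum as $Y$ and satisfies $\|y-\E Y\|_\infty\le Mw/2$.
\end{lemma}

\subsection{Coupling the color counts: proof of Lemma~\ref{lem:counts}}

If the lemma fails, there is a sequence of instances with $m/n\to0$ along which the best coupling probability tends to $0$. After passing to a subsequence we are in one of four regimes, and in each we define a parameter $\eta$:
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item $m=O(\log n)$, and $\eta=1$;
\item $\log n\ll m\ll n^{2/3}$, and $\eta\in[2n^{-1/3},1]$ solves $2\eta^{-2}\log(\eta^3n)=m$, so that $\eta\to0$ and $\eta^3n\to\infty$;
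\item $m=\Theta(n^{2/3})$, and $\eta=n^{-1/3}$;
\item $n^{2/3}\ll m\ll n$, and $\eta=m/n$.
\end{enumerate}
Put $s=\sqrt{n/\eta}$. Then $s+m=O(\eta n)$ and $s+m=o(n)$. Moreover, $m=O(s)$ in regimes (a)--(c), while $s=o(m)$ in regime (d). Constants in this subsection may depend on the subsequence.

Let $y^*=\frac{n-m}q(1,\dots,1)+(m,0,\dots,0)$, and let $\mathcal W$ be the set of $y\in\Z^q$ with coordinate sum $n$ and $\|y-y^*\|_\infty\le s$. We show that, from any initial coloring, each $y\in\mathcal W$ is the vector of color counts after two steps with probability $\Omega(s^{-(q-1)})$. Since $|\mathcal W|=\Omega(s^{q-1})$, this gives the desired contradiction.

\medskip\noindent\textbf{The level.} From an arbitrary coloring, one step satisfies
\begin{equation}\label{eq:onestep}
NP=1+\OP(\eta)\qquad\text{and}\qquad\sum_{\mathcal C}|\mathcal C|^2=\OP(s^2+m^2),
\end{equation}
where the sum is over all clusters. To see this, note that each $G_j(p)$ is dominated by $G(N,p)$, and that the largest class has exactly this law. By Fact~\ref{fact:rg}, with probability tending to $1$ the quantity $NP$ lies in $[0,1-c]$ for a small constant $c>0$ in regime (a), in $[1-2\eta,1-\eta/2]$ in regime (b), and in $[1,1+q\eta]$ in regime (d). In regime (c) it lies in $[1-K\eta,1+K\eta]$ with probability close to $1$ when $K$ is large. The sum of squares increases with the level, so the second bound follows from parts (i) and (iv) of Fact~\ref{fact:rg}, applied at the right endpoints.

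\medskip\noindent\textbf{The first step.} Call a coloring \emph{ready} if $|N_j-n/q|\le K(s+m)$ for all $j$ and, in regime (d), also $N_1\ge N_j+m$ for all $j\ge2$. By~\eqref{eq:onestep} and Chebyshev's inequality, for a large constant $K$ the first condition holds after one step with probability at least $1-1/(2q^2)$. The second holds if a largest cluster, whose size is at least $m$, gets color $1$, and color $1$ is a most frequent color among the remaining vertices. By symmetry this has probability at least $1/q^2$. So the coloring after one step is ready with probability at least $1/(2q^2)$. The rest of the proof concerns a step from a ready coloring, for which~\eqref{eq:onestep} gives $N_jP=1+\OP(\eta)$ for every $j$.

\medskip\noindent\textbf{The large cluster.} We claim that there is a set $\mathcal C_*$, either a cluster or empty, such that
\begin{equation}\label{eq:giant}
|\mathcal C_*|=m+\OP(s)\qquad\text{and}\qquad\sum_{\mathcal C\ne\mathcal C_*}|\mathcal C|^2=\OP(s^2).
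\end{equation}
In regimes (a)--(c) we take $\mathcal C_*=\emptyset$ and use~\eqref{eq:onestep}. In regime (d), let $x=m/(2N_1)$, $p_-=(1+0.9x)/N_1$ and $p_+=(1+1.1x)/N_1$. By Fact~\ref{fact:rg}(iii), with high probability the largest component $Q$ of $G_1(p_-)$ has size between $0.8m$ and $0.95m$, and $G_1(p_+)$ has a component larger than $m$.

Condition on the vertex set $Q$, with ties broken in a fixed order. On the rest of class $1$ this imposes an event that is decreasing in $G_1(p_-)$. By Harris's inequality, the graph induced there by $G_1(p_+)$ is dominated by $G(N_1-|Q|,p_+)$. Now
\[
(N_1-|Q|)p_+\le(1-1.6x)(1+1.1x)\le1-x/2,\qquad N_jp_+\le(1-2x)(1+1.1x)\le1-x/2\quad(j\ge2).
\]
By Fact~\ref{fact:rg}(i), the components of $A(p_+)$ restricted to $V\setminus Q$ have sum of squares $\OP(n/x)=\OP(s^2)$. In particular, their sizes are all $\OP(s)$, and $s=o(m)$. Hence, with high probability, $P\in(p_-,p_+]$ and the cluster $\mathcal C_*$ that reaches size $m$ contains $Q$. The last edge attaches to it a subset of one of those components, and every other cluster is also such a subset. This proves~\eqref{eq:giant}.

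\medskip\noindent\textbf{The small clusters.} Let $\alpha>0$ be a small constant, and let $h$ be the largest scale that is at most $\max\{1,\alpha\eta^{-2}\}$. We claim that there is $c_0=c_0(q)\in(0,1)$ such that, if $\alpha$ is small enough, then with probability at least $0.9$:
\begin{equation}\label{eq:supply}
\text{for every scale }B\le h\text{ there are at least }c_0nB^{-3/2}\text{ clusters with sizes in }[B,2B).
\end{equation}
Lemma~\ref{lem:trees} cannot be applied at the level $P$ directly, because $P$ depends on the graphs. For $j\in\{1,2\}$, let $P^{(j)}$ be the level obtained by ignoring class $j$. It is independent of the process $G_j$, and $P=P^{(j)}$ for at least one $j\in\{1,2\}$. Call $p$ \emph{admissible} if $(N_j,p,h)$ satisfies the hypothesis of Lemma~\ref{lem:trees} for both $j=1$ and $j=2$. For small $\alpha$, the level $P$ is admissible with probability at least $0.95$. This follows from $NP\le1$ in regime (a), and from $N_jP=1+\OP(\eta)$ and $h^{-1/2}\ge\eta/\sqrt\alpha$ in the other regimes. Conditioning on $P^{(j)}$, the probability that it is admissible and that $G_j(P^{(j)})$ violates the conclusion of Lemma~\ref{lem:trees} is $O(h^{3/2}/n)=O(\alpha^{3/2})+o(1)$. A union bound over $j$ proves the claim.

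\medskip\noindent\textbf{The recoloring.} Let $M=\lceil1/\alpha\rceil$ and $J=c_0n/(2Mh^{3/2})$. In regime (a) we have $J\to\infty$, and otherwise $J\ge c_0/(4\sqrt\alpha)$ because $\eta^3n\ge1$. So $J\ge J_0$ for small $\alpha$. Under~\eqref{eq:supply} we can reserve $M$ disjoint $(h,J)$-families of clusters. In regime (d) these clusters have size less than $2h=o(m)$, so none of them is $\mathcal C_*$. Since $\sqrt{\alpha/2}\le\eta\sqrt h\le1$, their width $w=(c_0n\sqrt h/(2M))^{1/2}$ satisfies
\[
w\le s\qquad\text{and}\qquad Mw\ge\tfrac12\sqrt{c_0}\,\alpha^{-1/4}s .
\]
In particular, $w\to\infty$.

With probability at least $1/2$, both~\eqref{eq:supply} and~\eqref{eq:giant} hold, the latter with constants that do not depend on $\alpha$. Condition on such clusters, and color the unreserved ones first. With probability at least $1/(2q)$, the set $\mathcal C_*$ gets color $1$ and, by Chebyshev's inequality, the color counts of the other unreserved clusters are within $O(s)$ of their means. To reach a given $y\in\mathcal W$, the reserved clusters must then produce one particular count vector. This vector is within $K's$ of their mean, where $K'$ does not depend on $\alpha$. We choose $\alpha$ so small that $Mw/2\ge K's$. By Lemma~\ref{lem:llt}, the vector is produced with probability at least $c_Mw^{-(q-1)}\ge c_Ms^{-(q-1)}$, as required. \qed

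\subsection{Coupling to the same coloring: proof of Lemma~\ref{lem:swap}}

Let $\theta$ be the map on colorings that exchanges the colors of the two vertices $u$ and $u'$ involved. By symmetry, we can couple the first step so that the two copies are at $\sigma$ and $\theta\sigma$ for some $\sigma$. By Chebyshev's inequality, all color counts of $\sigma$ are at least $n/(2q)$ with probability $1-O(m/n)$. Fix such a $\sigma$, and let $i=\sigma(u)$ and $i'=\sigma(u')$. We may assume $i\ne i'$.

Let $f$ be the law of the next coloring from $\sigma$; from $\theta\sigma$ it is $f\circ\theta$. Sample $\rho$ from $f$ for the first copy. Move the second copy to $\rho$ with probability $\min\{1,f(\theta\rho)/f(\rho)\}$, and to $\theta\rho$ otherwise. Its law is then $f\circ\theta$, and the two copies remain adjacent. They differ with probability at most $\frac12\sum_\rho|f(\rho)-f(\theta\rho)|$, so it suffices to show that this sum is $O(\sqrt{m/n})$.

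Let $X$ be the $q\times q$ matrix in which $X_{rr'}$ is the number of vertices whose color changes from $r$ to $r'$. Given $X$, the coloring $\rho$ is uniform among those with this matrix. Fix colors $j\ne j'$ and consider the colorings with $\rho(u)=j$ and $\rho(u')=j'$. Passing from $\rho$ to $\theta\rho$ adds to $X$ the matrix $\Delta$ with entries $+1$ at $(i,j')$ and $(i',j)$, entries $-1$ at $(i,j)$ and $(i',j')$, and zeros elsewhere. As $\theta$ is a bijection, these colorings contribute
\[
\sum_x\left|\Pr[X=x]\frac{x_{ij}\,x_{i'j'}}{N_iN_{i'}}-\Pr[X=x+\Delta]\frac{(x+\Delta)_{ij'}(x+\Delta)_{i'j}}{N_iN_{i'}}\right|,
\]
where $x$ ranges over integer matrices. Given the clusters, $X_{rr'}$ has mean $N_r/q$ and variance at most $2mN_r$. Replacing both fractions by $q^{-2}$ therefore changes the sum by $O(\sqrt{m/n})$. It remains to bound the total variation distance between $X$ and $X-\Delta$.

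If $G(N,9/N)$ has no component of size at least $N/3$, then it has an empty cut with at least $N/3$ vertices on each side. This has probability at most $2^Ne^{-2N}$. Since $m\le N/3$, we have $P\le9q/n$ except with exponentially small probability. By Chebyshev's inequality, with probability $1-O(1/n)$ each of the classes $i$ and $i'$ has $\Omega(n)$ isolated vertices at level $9q/n$, and $\Omega(n)$ of these get a color in $\{j,j'\}$. Condition on everything except the choice between $j$ and $j'$ at those vertices. Then $X$ is determined by two independent binomial variables with $\Omega(n)$ trials and success probability $1/2$, and subtracting $\Delta$ shifts each of them by one. So the distance is $O(n^{-1/2})$. Summing over $j$ and $j'$ completes the proof. \qed

\appendix

\section{Proof of the local limit estimate}\label{app:llt}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Consider first a single family, with set sizes $c_i$ and count vector $Y$. Summing over scales gives $w^2\le\sum_ic_i^2\le28w^2$. The vector $Y$ is determined by its first $q-1$ coordinates, whose characteristic function is
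\[
\psi(u)=\prod_i\frac1q\sum_{j=1}^qe^{\mathrm ic_iu_j},\qquad u\in[-\pi,\pi]^{q-1},\quad u_q=0 .
\]
Write $|u|=\max_j|u_j|$. The squared modulus of the $i$-th factor is $1-2q^{-2}\sum_{j,l}\sin^2(c_i(u_j-u_l)/2)$. If $c_i|u|\le\pi$, the factor therefore has modulus at most $\exp(-cc_i^2|u|^2)$.

Let $B\le h$ be the largest scale with $(2B-1)|u|\le\pi$; the scale $1$ always qualifies. Using only the sets with sizes in $[B,2B)$, we get $|\psi(u)|\le\exp(-cJh^{3/2}B^{1/2}|u|^2)$. Either $B=h$ or $B\ge1/(2|u|)$. Since $J\ge1$, in both cases
\begin{equation}\label{eq:fourier}
|\psi(u)|\le\exp\big(-c'\min\{(w|u|)^2,(w|u|)^{3/2}\}\big).
\end{equation}

Take any sequence of families with $J\to\infty$, and pass to a subsequence along which $\sum_ic_i^2/w^2$ converges. As $\max_ic_i/w\le2/\sqrt J\to0$, the central limit theorem shows that the first $q-1$ coordinates of $(Y-\E Y)/w$ converge to a nondegenerate Gaussian vector. The bound~\eqref{eq:fourier} is integrable in the variable $wu$. By Fourier inversion and dominated convergence, $w^{q-1}\Pr[Y=y]$ is uniformly approximated by the Gaussian density at $(y-\E Y)/w$. Hence there are $c'',J_0>0$ such that, for $J\ge J_0$,
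\begin{equation}\label{eq:single}
\Pr[Y=y]\ge c''w^{-(q-1)}
\end{equation}
for all $y\in\Z^q$ with the correct coordinate sum and $\|y-\E Y\|_\infty\le w$.

Now let $Y=Y_1+\dots+Y_M$ come from $M$ families, and let $\|y-\E Y\|_\infty\le Mw/2$. For each $i<M$, choose an integer vector $y_i$ with the correct coordinate sum and within $w/(2M)$ of $\E Y_i+(y-\E Y)/M$. If $w$ is large, there are $\Omega((w/M)^{q-1})$ choices for each $i$. Put $y_M=y-\sum_{i<M}y_i$. Then $\|y_i-\E Y_i\|_\infty\le w$ for all $i\le M$. Summing the product of the bounds~\eqref{eq:single} over all choices gives $\Pr[Y=y]\ge c_Mw^{-(q-1)}$.
\end{proof}

\section{Counting tree components}\label{app:trees}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
Let $x=Np-1$, and let $t_j$ be the number of tree components with $j<2h$ vertices. By Cayley's formula,
\[
\E t_j=\binom Njj^{j-2}p^{j-1}(1-p)^{j(N-j)+\binom j2-j+1}.
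\]
If $h=1$ and $Np\le2$, this gives $\E t_1=\Theta(N)$. Under the other hypothesis, Stirling's formula gives
\[
\E t_j=\Theta(Nj^{-5/2})\exp\Big(j\big(\log(1+x)-x\big)+\frac{xj^2}{2N}+O\Big(\frac{j^3}{N^2}+\frac jN\Big)\Big)=\Theta(Nj^{-5/2}).
\]
So for every scale $B\le h$, the variable $T_B=\sum_{B\le j<2B}t_j$ has mean $\Theta(NB^{-3/2})$.

The expected number of ordered pairs of distinct tree components with sizes $i,j\in[B,2B)$ is
\[
\E t_i\,\E t_j\,(1-p)^{-ij}\prod_{l=0}^{j-1}\Big(1-\frac i{N-l}\Big)
\le\E t_i\,\E t_j\exp\Big(ij\Big(\frac p{1-p}-\frac1N\Big)\Big).
\]
Since $|x|\le B^{-1/2}$ and $B\le N^{2/3}$, the last factor is at most $1+O(B^{3/2}/N)$. Hence
\[
\mathrm{Var}(T_B)\le\E T_B+O(B^{3/2}/N)(\E T_B)^2=O(NB^{-3/2}).
\]
By Chebyshev's inequality, $T_B<\frac12\E T_B$ with probability $O(B^{3/2}/N)$. Summing over the scales $B\le h$ proves the lemma.
\end{proof}

\end{document}
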